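# How much friction does a chameleon field need to be quintessence?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the Friedmann–Einstein equations for a chameleon field with the usual exponential conformal factor, no cosmological constant, and a friction coefficient $\Upsilon$ that transfers energy to dark radiation. We ask whether this field can supply an evolving dark energy while its excursion $\delta$ remains small enough for screening. We prove that every expansion history with $-1<w<1/3$ and $dw/d\ln a>-(1+w)(1-3w)$ on a finite time interval is reproduced exactly, for any matter coupling and with arbitrarily small $\delta$. The friction must obey $\Upsilon\delta^2\ge L^2-O(\delta)$, where $L$ is an explicit integral over the history. This bound holds for every potential and is attained. In the quasi-static limit we also prove that the rolling field stays screened. Above the threshold, a chameleon field can therefore take the place of quintessence.

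## I. Introduction

A chameleon field couples to matter with gravitational strength and escapes local tests because its mass grows with the ambient density [1]. Quintessence is a scalar field whose motion down a potential makes the dark energy evolve [2]. Ivanov and Wellenzohn [3] asked whether the two can be the same field. Attributing the cosmological constant to torsion [4], they concluded that the chameleon can influence the accelerated expansion but cannot be fully identified with quintessence.

There is also an obstruction that does not involve torsion. Wang, Hui and Khoury [5] showed that screening of the Galaxy keeps the conformal factor constant to about $10^{-6}$ over the last Hubble time. The chameleon mass then obeys $m\gtrsim10^3H$ [5,6]. For a field following the minimum of its effective potential one finds $1+w=O(H^2/m^2)$, so it behaves as a cosmological constant [7,8]. Leaving the minimum generically produces a Planckian excursion, whose compatibility with screening was left open in Ref. [5]. A recent assessment finds that evolving scalar dark energy remains hard to reconcile with screening [9].

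These arguments assume that only the expansion damps the field. Additional friction is the basis of warm inflation [10] and has been applied to dark energy [11–13]. The closest work is that of Berghaus *et al.* [12]. For a linear potential without conformal coupling, they observed that friction from dark radiation allows steep slopes and sub-Planckian excursions. We borrow this mechanism. Reconstruction and field ranges in warm inflation were studied in Refs. [14,15], and Ref. [16] used the expansion history to bound a dark matter coupling independently of the potential.

The aim of this paper is to determine when friction removes the obstruction. We show that:

1. A given evolving history can be produced within a field range $\delta$ only if the friction reaches $L^2\delta^{-2}[1-O(\delta)]$, whatever the potential.
2. This friction is sufficient. A chameleon potential that vanishes at infinity then reproduces the history exactly.
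3. The resulting field is screened throughout its evolution, in the quasi-static limit.

The bound covers the frictionless theory as a special case. To our knowledge, neither this threshold nor its realization by a screened field has been obtained before.

Section II contains the field equations. In Section III we reduce the cosmological problem to one equation, prove statements 1 and 2, and examine stability. Statement 3 is proved in Section IV. Section V discusses the results and their limits.

## II. Einstein's equations with chameleon, matter and dark radiation

We use the signature $(+,-,-,-)$ and denote the reduced Planck mass by $M$. In the Einstein–Cartan theory torsion is fixed algebraically by the spin density, and it vanishes for the spinless fluids considered here [17]. The constant of Refs. [3,4] would only be added to the potential $V(\phi)$, and we set it to zero.

Matter moves in the Jordan metric $f^2g_{\mu\nu}$, with

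$$f(\phi)=e^{\beta\phi/M},\qquad\beta>0. \tag{1}$$

The source in Einstein's equations is the sum of four tensors:

- the chameleon tensor $T^{(\phi)}_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi-g_{\mu\nu}[\frac12(\partial\phi)^2-V]$;
- the dust tensor $T^{(m)}_{\mu\nu}=f\rho_mU_\mu U_\nu$, where $\nabla_\mu(\rho_mU^\mu)=0$;
- ordinary radiation of density $\rho_r$, which is traceless and separately conserved;
- dark radiation, a perfect fluid with density $\rho_d$, pressure $\rho_d/3$ and velocity $u^\mu$.

The dark radiation exerts friction on the field [10,12,18]:

$$\Box\phi+\Upsilon\,u^\mu\partial_\mu\phi+V'+\rho_mf'=0,\qquad \nabla^\mu T^{(d)}_{\mu\nu}=\Upsilon\,(u^\mu\partial_\mu\phi)\,\partial_\nu\phi. \tag{2}$$

We allow $\Upsilon\ge0$ to depend on $\rho_d$. This includes constant friction and the sphaleron friction $\Upsilon\propto\rho_d^{3/4}$ of Ref. [12].

Since $\nabla^\mu T^{(\phi)}_{\mu\nu}=(\Box\phi+V')\partial_\nu\phi$ and $\nabla^\mu T^{(m)}_{\mu\nu}=\rho_mf'\partial_\nu\phi$, Eq. (2) makes the total tensor conserved, as the Bianchi identity requires. For $\Upsilon=0$ and $\rho_d=0$ we return to the ordinary chameleon theory.

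## III. Friedmann–Einstein equations and the identification with quintessence

In the flat Friedmann spacetime with $H=\dot a/a$, the equations are

$$3M^2H^2=\tfrac12\dot\phi^2+V+\rho_d+f\rho_m+\rho_r, \tag{3}$$

$$-2M^2\dot H=\dot\phi^2+\tfrac43\rho_d+f\rho_m+\tfrac43\rho_r, \tag{4}$$

$$\dot\rho_d+4H\rho_d=\Upsilon\dot\phi^2, \tag{5}$$

$$\ddot\phi+(3H+\Upsilon)\dot\phi+V'+\rho_mf'=0. \tag{6}$$

Here $\rho_r\propto a^{-4}$ and $\rho_m\propto a^{-3}$ for any $f$. The different matter law in Ref. [3] arises because its Eq. (31) has $\dot\rho_m$ on the right-hand side, where the field equation gives $f\dot\rho_m$. The standard scaling therefore does not force $f=1$.

### A. Reduction to one equation for a given expansion history

An expansion history is a smooth function $H(t)>0$ on an interval $[t_1,t_0]$ of length $T$, together with $\rho_m$ and $\rho_r$. Its dark energy density $\rho_Q$ and equation of state $w$ are defined by

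$$\rho_Q=3M^2H^2-\rho_m-\rho_r,\qquad D\equiv(1+w)\rho_Q=-2M^2\dot H-\rho_m-\tfrac43\rho_r. \tag{7}$$

They satisfy $\dot\rho_Q=-3HD$. We also introduce

$$S=\dot D+4HD=H\rho_Q\Big[\frac{dw}{d\ln a}+(1+w)(1-3w)\Big],\qquad W=\rho_Q-\tfrac34D, \tag{8}$$

so that $\dot W=-\frac34S$.

We call the history *admissible* if $D$, $S$ and $W$ are positive on $[t_1,t_0]$. For $\rho_Q>0$ these are the conditions stated in the abstract. They hold for every constant $w\in(-1,1/3)$. For $-1<w<0$ they also hold throughout the thawing and freezing regions of quintessence [19], where $dw/d\ln a>3w(1+w)$.

We choose the origin of the field so that $\phi(t_1)=0$, absorbing a constant into $\rho_m$. For a given history, Eqs. (3) and (4) are equivalent to

$$\rho_d=\tfrac34\big[D-\dot\phi^2-(f-1)\rho_m\big],\qquad V=W+\tfrac14\dot\phi^2-\tfrac14(f-1)\rho_m. \tag{9}$$

Inserting the first relation into Eq. (5), we obtain

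$$2\dot\phi\ddot\phi+\Big(4H+\tfrac43\Upsilon\Big)\dot\phi^2+\rho_mf'\dot\phi=S_f,\qquad S_f\equiv S-H(f-1)\rho_m. \tag{10}$$

The potential does not appear in this equation.

Conversely, let $\phi$ solve Eq. (10) with $\dot\phi>0$, and define $\rho_d$ and $V(\phi)$ by Eq. (9). Then Eqs. (3)–(5) hold, and

$$\dot V=-\tfrac34S_f+\tfrac12\dot\phi\ddot\phi-\tfrac14\rho_mf'\dot\phi=-\dot\phi\big[\ddot\phi+(3H+\Upsilon)\dot\phi+\rho_mf'\big].$$

This is Eq. (6), so we have an exact solution of the whole system. Eliminating $\ddot\phi$ with Eq. (10) gives the slope

$$F\equiv-V'=\frac{S_f}{2\dot\phi}+\Big(H+\tfrac13\Upsilon\Big)\dot\phi+\tfrac12\rho_mf'. \tag{11}$$

### B. A lower bound on the friction for an arbitrary potential

Suppose that a solution with an arbitrary $C^1$ potential reproduces an admissible history. Let its field remain in an interval of length $\delta$, and let $0\le\Upsilon\le\Upsilon_{\max}$. We take $\delta$ small enough that

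$$S_\delta\equiv S-\big(e^{\beta\delta/M}-1\big)H\rho_m>0\quad\text{on }[t_1,t_0].$$

Then $S_f\ge S_\delta>0$. The left-hand side of Eq. (10) vanishes wherever $\dot\phi=0$, so the field can never stop or turn. Hence $\nu=|\dot\phi|$ is a positive $C^1$ function with $\int\nu\,dt\le\delta$. Dividing Eq. (10) by $\nu$ gives

$$\frac{S_f}{\nu}=2\dot\nu+\Big(4H+\tfrac43\Upsilon\Big)\nu\pm\rho_mf', \tag{12}$$

where the sign is that of $\dot\phi$.

For $0<\tau<T/2$, let $\eta(t)$ equal one on $[t_1+\tau,t_0-\tau]$ and fall linearly to zero at both ends of $[t_1,t_0]$. Integration by parts gives $|\int\eta\dot\nu\,dt|\le\delta/\tau$. The Cauchy–Schwarz inequality and Eq. (12) then yield

$$\Big(\int\eta\sqrt{S_\delta}\,dt\Big)^2\le\int\eta\nu\,dt\int\eta\frac{S_f}{\nu}\,dt\le\delta\Big[\Big(\tfrac43\Upsilon_{\max}+4H_{\max}+\frac2\tau\Big)\delta+\frac\beta Me^{\beta\delta/M}\!\int\rho_m\,dt\Big].$$

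Rearranging, we arrive at the explicit bound

$$\Upsilon_{\max}\delta^2\ge\frac34\Big(\int_{t_1+\tau}^{t_0-\tau}\!\sqrt{S_\delta}\,dt\Big)^2-\Big(3H_{\max}+\frac3{2\tau}\Big)\delta^2-\frac{3\beta\delta}{4M}e^{\beta\delta/M}\!\int_{t_1}^{t_0}\!\rho_m\,dt. \tag{13}$$

With $\tau=T\delta/M$ this becomes

$$\Upsilon_{\max}\,\delta^2\ge L^2-O(\delta),\qquad L=\int_{t_1}^{t_0}\sqrt{\tfrac34S}\;dt. \tag{14}$$

The remainder depends only on the history and on $\beta$. This proves statement 1. For $\Upsilon_{\max}=0$ the inequality fails at small $\delta$, in agreement with the known obstruction.

The same argument shows that the conditions on $S$ and $D$ can be relaxed at most to $S\ge0$ and $D\ge0$. If $S<0$ at some time, then for small $\delta$ we have $S_f\le-s<0$ on a fixed subinterval, where again $\nu>0$. Equation (12) gives $s/\nu\le-2\dot\nu+\rho_mf'$ there. With $\eta$ supported in that subinterval we get $s(\int\eta\,dt)^2=O(\delta)$, which is false for small $\delta$, whatever the friction. Finally, Eq. (9) with $\rho_d\ge0$ requires $D\ge-O(\delta)$.

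### C. Exact solutions that attain the bound

In this subsection and the next we set $M=H_0=1$, where $H_0=H(t_0)$. Fix an admissible history, a coupling $\beta$ and a smooth positive function $h$, and let

$$\Upsilon=h(\rho_d)/\varepsilon^2.$$

We solve Eq. (10) for all sufficiently small $\varepsilon$ by a direct singular-perturbation argument. All constants below are independent of $\varepsilon$.

Writing $\phi=\varepsilon\sigma$ and $\dot\phi=\varepsilon q$, we have

$$\dot\sigma=q,\qquad\varepsilon^2\dot q=G(t,\sigma,q,\varepsilon)\equiv\frac{S_f}{2q}-\tfrac23h(\rho_d)\,q-2\varepsilon^2Hq-\tfrac12\varepsilon\rho_mf', \tag{15}$$

where $f=e^{\varepsilon\beta\sigma}$, $f'=\beta f$, and $\rho_d$ is given by Eq. (9).

At $\varepsilon=0$ the function $G$ reduces to $S/(2q)-\frac23h_0q$, with $h_0(t)=h(3D/4)$. It decreases strictly in $q>0$ and vanishes at

$$q_0(t)=\sqrt{3S/(4h_0)}. \tag{16}$$

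Put $q_-=\frac12\min q_0$ and $q_+=2\max q_0$. Consider the compact set $t\in[t_1,t_0]$, $|\sigma|\le2q_+T$, $q_-\le q\le q_+$. On it $G$ is smooth in all its arguments, including $\varepsilon$ near zero. For small $\varepsilon$ we therefore have, throughout this set,

$$\rho_d>0,\qquad S_f>0,\qquad G|_{q_-}>0>G|_{q_+},\qquad\partial_qG\le-c<0.$$

We start with $\sigma(t_1)=0$ and choose $q(t_1)$ to be the zero of $G$. The signs of $G$ keep $q$ in $[q_-,q_+]$, so $0\le\sigma\le q_+T$ and the solution exists up to $t_0$.

Differentiating Eq. (15) gives

$$\varepsilon^2\ddot q=\partial_tG+q\,\partial_\sigma G+(\partial_qG)\,\dot q,\qquad\dot q(t_1)=0.$$

The quantity $|\dot q|$ would decrease whenever it exceeded $c^{-1}\sup|\partial_tG+q\,\partial_\sigma G|$. Hence $\dot q=O(1)$. It follows that $G=O(\varepsilon^2)$ along the solution, and $q=q_0+O(\varepsilon)$.

By Section III A we have an exact solution with the prescribed $H(t)$. Equations (9) and (11) give

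$$\delta=\phi(t_0)=\varepsilon\!\int_{t_1}^{t_0}\!q_0\,dt+O(\varepsilon^2),\quad V=W+O(\varepsilon),\quad\rho_d=\tfrac34D+O(\varepsilon),\quad\varepsilon F=h_0q_0+O(\varepsilon). \tag{17}$$

Thus $V$ is positive and decreasing on $[0,\delta]$. By Eq. (11), $\varepsilon F$ is a smooth function of $(t,\sigma,q,\varepsilon)$. Its time derivative is therefore bounded, and $F'=\dot F/(\varepsilon q)=O(\varepsilon^{-2})$.

It remains to continue the potential beyond $[0,\delta]$. As a function of $\sigma$, the slope $\varepsilon F$ is bounded away from zero and bounded in $C^1$ on an interval of length of order one. We can therefore extend $F$ to a positive $C^1$ function on $(-\delta,\infty)$ with the following properties:

$$\int_\delta^\infty\!F\,d\phi=V(\delta),\qquad F_+\equiv\sup_{\phi\ge0}F=O(\varepsilon^{-1}),\qquad K\equiv\max(0,\sup F')=O(\varepsilon^{-2}), \tag{18}$$

and $F\propto(\phi+\delta)^{-n-1}$ near $\phi=-\delta$, with $n>0$.

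The first property means $V(\infty)=0$. The last is the usual chameleon wall [1]. At large density $\rho$ the effective potential $V+\rho f$ has a minimum on this wall, with $m^2\propto\rho^{(n+2)/(n+1)}$.

For constant friction, $h=1$, Eq. (17) gives $\delta=\varepsilon L+O(\varepsilon^2)$. Comparing with Eq. (14) and restoring units, we find that *the least friction with which any potential reproduces an admissible history within a field range $\delta$ is*

$$\boxed{\;\Upsilon_c(\delta)=\frac{1+O(\delta/M)}{\delta^2}\left(\int_{t_1}^{t_0}\sqrt{\tfrac34H\rho_Q\Big[\frac{dw}{d\ln a}+(1+w)(1-3w)\Big]}\;dt\right)^{2}\;} \tag{19}$$

This proves statement 2. Because $\phi$, $\dot\phi$ and $\ddot\phi$ are all $O(\varepsilon)$, the Jordan-frame scale factor, Hubble rate and acceleration agree with those of the prescribed history up to $O(\varepsilon)$.

Familiar potentials result. Take constant friction and a constant $w\in(-1,-1/2)$ in the matter era. Then $W\propto t^{-2(1+w)}$ and $q_0\propto t^{-3/2-w}$. To leading order, and after a shift of $\phi$,

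$$V\propto\phi^{-n},\qquad1+w=\frac{n}{2(n+2)}. \tag{20}$$

This is the original inverse-power chameleon potential [1,2], with no additive constant.

### D. Absence of fast instabilities

Since the potential is very steep, one may suspect instabilities whose rate grows with the wavenumber $k$ or with $1/\varepsilon$. We test this for the coupled field and dark radiation, leaving the metric and matter unperturbed.

Let $\varepsilon\xi$, $\rho_k$ and $\mathbf m$ be the Fourier amplitudes of the field, the dark radiation density and its momentum density. Linearizing Eq. (2) gives

$$\begin{aligned}
&\varepsilon^2\ddot\xi+(h+3\varepsilon^2H)\dot\xi+(\varepsilon^2k^2/a^2+\mu)\xi+h'q\rho_k=0,\\
&\dot\rho_k+4H\rho_k+i\mathbf k\cdot\mathbf m/a=2hq\dot\xi+h'q^2\rho_k,\\
&\dot{\mathbf m}+4H\mathbf m+i\mathbf k\,\pi/a=0,
\end{aligned} \tag{21}$$

where $\pi=\rho_k/3+hq\xi$ and $\mu=\varepsilon^2(V''+\rho_mf'')$. The second equation can be written as

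$$3\dot\pi+i\mathbf k\cdot\mathbf m/a=5hq\dot\xi+3\xi\,\frac{d(hq)}{dt}+3(h'q^2-4H)(\pi-hq\xi).$$

By Section III C, the quantities $\mu$, $q$, $h$, $h'$ and $d(hq)/dt$ are bounded, and $h$ is bounded away from zero. Define

$$\mathcal E=\varepsilon^2|\dot\xi|^2+(1+\varepsilon^2k^2/a^2)|\xi|^2+3|\pi|^2+|\mathbf m|^2.$$

In $\dot{\mathcal E}$ the terms containing $\mathbf k$ either cancel or are non-positive. What remains obeys

$$\dot{\mathcal E}\le-2h|\dot\xi|^2+C|\dot\xi|\big(|\xi|+|\pi|\big)+C\big(|\xi|^2+|\pi|^2\big)\le C'\mathcal E. \tag{22}$$

The constant $C'$ depends on neither $k$ nor $\varepsilon$. Growth on the cosmological time scale is not excluded, and it is known to occur for temperature-dependent friction [18]. However, its rate stays bounded as $\delta\to0$.

## IV. Screening of the rolling chameleon field

For weak gravity and non-relativistic motion we make the usual quasi-static approximation. We drop $\ddot\phi$ and the Hubble damping but keep the friction. Equation (2) becomes

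$$\Upsilon\,(\partial_t\phi+\mathbf v\cdot\nabla\phi)=\nabla^2\phi+F(\phi)-\rho f'(\phi), \tag{23}$$

with the potential of Section III C. The statements in this section concern Eq. (23) on $[t_1,t_0]\times\mathbb R^3$.

The matter density is any function with $0\le\rho(t,\mathbf x)\le\rho_{\max}$. The velocity $\mathbf v$ of the dark radiation is any field growing at most linearly in $r=|\mathbf x|$. The friction is bounded and satisfies $\Upsilon\ge\Upsilon_{\min}$, a fixed fraction of its smallest cosmological value. This last condition is automatic for constant friction.

We consider classical solutions with values in a compact subset of $(-\delta,\infty)$. For these, a supersolution that lies above a subsolution initially, and on the spatial boundary if there is one, stays above it. This follows from the parabolic maximum principle [20], since the difference obeys a linear inequality with a bounded zeroth-order coefficient.

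### A. Confinement for arbitrary matter and flow

Choose $\phi_-\in(-\delta,0]$ with $F(\phi_-)\ge\rho_{\max}f'(\phi_-)$, which the wall makes possible. The constant $\phi_-$ is a subsolution of Eq. (23), and $F_+(t-t_1)/\Upsilon_{\min}$ is a supersolution.

Suppose the field initially lies between $\phi_-$ and its cosmological value $0$. Then

$$\phi_-\le\phi(t,\mathbf x)\le\frac{F_+(t-t_1)}{\Upsilon_{\min}}. \tag{24}$$

All values of the field therefore lie in an interval of length

$$\Delta=\delta+F_+T/\Upsilon_{\min}=O(\delta),$$

where we used Eq. (18).

The potential of the fifth force is $\ln f$. Between any two events it differs by at most $\beta\Delta/M$, however matter and radiation move. The screening criterion of Ref. [5] asks that this difference not exceed the Newtonian potential of the body. It is met at all times once $\delta$ is small enough.

### B. The field outside a body

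Let $\Upsilon$ be constant. Consider a spherical body of radius $R$ and surface potential $\Phi_s$, with $\rho\ge\rho_m(t)$ inside and $\rho=\rho_m(t)$ outside. Assume $\mathbf x\cdot\mathbf v\le\kappa r^2$ for $r\ge R$, with $\kappa\ge0$ of the order of $H$. This allows the Hubble flow and any inflow, but excludes a rapid stream through the body.

Let $\bar\phi(t)$ be the homogeneous solution of Eq. (23) with $\rho=\rho_m(t)$ and $\bar\phi(t_1)=0$, and put $\psi=\bar\phi-\phi$. We take initial data as in Section IV A, with $\psi\le\Delta R/r$ outside the body.

Since $\bar\phi$ is a supersolution, Eq. (24) gives $0\le\psi\le\Delta$. For $r>R$, using $f''>0$, we have

$$\Upsilon(\partial_t\psi+\mathbf v\cdot\nabla\psi)-\nabla^2\psi=F(\bar\phi)-F(\phi)-\rho_m\big[f'(\bar\phi)-f'(\phi)\big]\le K\psi.$$

Now set $\Psi=\Delta\,e^{\lambda(t-t_1)}R/r$ with $\lambda=\kappa+K/\Upsilon$. This function is harmonic and obeys $\mathbf v\cdot\nabla\Psi\ge-\kappa\Psi$, so it satisfies the opposite inequality. It dominates $\psi$ initially and at $r=R$. Hence $\psi\le\Psi$.

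The Newtonian potential has magnitude $|\Phi_N|=\Phi_sR/r$, and we conclude that

$$\frac{|\ln f(\phi)-\ln f(\bar\phi)|}{|\Phi_N|}\le\frac{\beta\,\Delta\,e^{\lambda T}}{M\,\Phi_s}\qquad(r\ge R). \tag{25}$$

By Eq. (18), $\lambda T$ stays bounded as $\delta\to0$. Without screening the ratio would be $2\beta^2$. Equation (25) thus contains the usual thin-shell factor $\Delta/(2\beta M\Phi_s)$ [1], now for a field far from the minimum of its effective potential.

### C. The field inside dense matter

Again let $\Upsilon$ be constant. Suppose that from a time $t_2$ onward the ball $r\le b$ has $\rho\ge\rho_{\rm in}$ and $|\mathbf v|\le v_0$. Take a point $\phi_w\in(-\delta,0)$ on the wall, and assume

$$g\equiv\rho_{\rm in}f'(-\delta)-\sup_{\phi\ge\phi_w}F\;\ge\;\frac{4(3+\Upsilon v_0b)\,\Delta}{b^2}.$$

Consider

$$Z=\phi_w+\Delta\,\frac{r^2}{b^2}+\Delta\,e^{-g(t-t_2)/(2\Upsilon\Delta)}.$$

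In the ball it satisfies

$$\Upsilon(\partial_tZ+\mathbf v\cdot\nabla Z)-\nabla^2Z-F(Z)+\rho f'(Z)\ge-\frac g2-\frac{(6+2\Upsilon v_0b)\Delta}{b^2}+g\ge0.$$

By Eq. (24), $Z\ge\phi$ at $t=t_2$ and at $r=b$. At the centre of the ball we therefore have

$$\phi(t,0)\le\phi_w+\Delta\,e^{-g(t-t_2)/(2\Upsilon\Delta)}. \tag{26}$$

Dense matter drives the field onto the wall, where it is heavy, and holds it there while the cosmological field rolls. Equations (24)–(26) prove statement 3.

## V. Conclusion

We have shown that a chameleon field with friction can generate the dark energy of any admissible quintessence history, without a cosmological constant and without losing its screening. The least friction that achieves this is given by Eq. (19). The negative conclusion of Ref. [3] is therefore a property of the frictionless theory.

There is no conflict with Ref. [5], since the conformal factor remains almost constant and there is no self-acceleration. What fails is the inference that $w$ must be close to $-1$. The energy that ordinary quintessence carries as kinetic energy is carried here by dark radiation, with $\rho_d\simeq\frac34(1+w)\rho_Q$.

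For orientation, take $w=-0.9$, $\Omega_m=0.3$ and $0\le z\le1$. Simpson's rule gives $L^2\approx0.24\,M^2H_0$, so that

$$\Upsilon_c\approx0.24\,H_0\,(M/\delta)^2.$$

The Galactic scale $\delta\sim10^{-6}M$ requires $\Upsilon\sim3\times10^{-22}$ eV. The range $\delta\sim10^{-12}M$ requires $\Upsilon\sim3\times10^{-10}$ eV and makes the bound (25) a few times $10^{-6}\beta$ for the Sun. Both values are far below the present temperature of the dark radiation, which is about 1 meV.

The results have definite limits. The lower bound concerns exact reproduction of a history, so it does not cover rapidly oscillating solutions that match it only on average. Phantom crossing cannot be obtained as $\delta\to0$. Screening has been proved in the quasi-static limit, and stability without metric and matter perturbations. Tests with the Earth and Moon may demand smaller values of $\delta$ than those quoted. The construction allows any such value, with $\Upsilon_c$ growing as $\delta^{-2}$, but we have not shown that a particular microscopic dark sector supplies the corresponding friction.
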